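\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,vlined]{algorithm2e}
\SetAlgorithmName{Auction}{Auction}{Auction}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{exam}[theorem]{Example}
\newcommand{\LW}{\overline{W}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\Sale}{\mathrm{Sale}}

\title{Simpler Efficiency Guarantees in Auctions with Budgets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider truthful auctions that divide one unit of a good among agents
with budgets, with liquid welfare as the objective. The main theorem of Lu and
Xiao gives a $34$-approximation for private budgets and arbitrary monotone
valuations. We give a short proof of this theorem, with ratio $16$. The auction
tosses two fair coins, and the proof needs neither random sampling nor a
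concentration inequality. We also give a short proof of their other theorem, a
$\frac{\sqrt5+1}{2}$-approximation for public budgets and linear valuations.
Here it suffices to divide every budget by three and run the uniform price
auction. The resulting ratio is $\frac43$, which matches the lower bound of
Dobzinski and Paes Leme.
\end{abstract}

\section{Introduction}

An auctioneer has one unit of a divisible good and faces $n$ agents. Agent $i$
has a budget $B_i>0$ and a non-decreasing valuation
$v_i:[0,1]\to\mathbb{R}_{\ge0}$ with $v_i(0)=0$. An auction maps the agents'
reports to shares $x_i\ge 0$ with $\sum_i x_i\le 1$ and to payments $p_i$. The
utility of agent $i$ is $v_i(x_i)-p_i$ when $p_i\le B_i$, and $-\infty$
otherwise. Valuations are private, and budgets may be public or private. A
deterministic auction is \emph{truthful} if honest reporting is a dominant
strategy, and \emph{budget feasible} if no honest agent pays more than her
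budget. A lottery over deterministic truthful auctions is called
\emph{universally truthful}.

Budgets rule out any good truthful approximation of social welfare. Dobzinski
and Paes Leme~\cite{DL} therefore proposed the \emph{liquid welfare}
\[
  \LW(\mathbf{x})=\sum_i \bar v_i(x_i),
  \qquad\text{where}\quad \bar v_i(x)=\min\{v_i(x),B_i\}.
\]
Let $\OPT$ be its supremum over all allocations. An auction has
\emph{approximation ratio} $\rho$ if its expected liquid welfare is always at
least $\OPT/\rho$.

The main question left open in~\cite{DL} was whether a constant ratio is
possible with private budgets. Lu and Xiao~\cite[Theorem~3.1]{LX} answered it
with a universally truthful, budget feasible auction of ratio $34$ for all
monotone valuations. For public budgets and linear valuations they also lowered
the ratio from $2$ to $\varphi=\frac{\sqrt5+1}{2}$~\cite[Theorem~2.2]{LX}. The
lower bound for deterministic auctions in that setting is
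$\frac43$~\cite[Theorem~5.1]{DL}.

\subsection{Our Results and Techniques}

We reprove both theorems by simpler arguments, which also give better
constants: $16$ for private budgets (Theorem~\ref{thm:private}) and $\frac43$
for public budgets (Theorem~\ref{thm:public}). The two proofs are independent.
The first uses no outside result, and the second uses only Myerson's payment
rule.

With private budgets, a sale at a fixed price of order $\OPT$ is good unless
one agent accounts for much of $\OPT$. The difficulty is to find such a price
truthfully. Lu and Xiao learn it from a random half of the agents. They must
then bound a variance, apply Chebyshev's inequality to show that both halves
have enough demand, and tune three parameters.

We avoid this step. If no agent is large, deleting any two agents leaves the
optimum between $\OPT/2$ and $\OPT$. Such a range contains the boundary of a
rounding interval for only one of two interleaved grids, the even and the odd
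powers of two. One coin toss therefore suffices to make all agents round to
the same price, and each of them finds it from the reports of the others. A
large agent is handled by a single deterministic second-price auction, which
replaces the two Vickrey variants of~\cite{LX}. Each agent bids on her own
ladder of prices, so that ties cannot occur.

With public budgets, the auction of~\cite{LX} can be read as follows: divide
the budgets by $\varphi$, compute the uniform price allocation of~\cite{DL},
and then shrink the shares of winners with low values. We observe that the
last step can be dropped and that the best divisor is $3$. One formula for the
allocation makes monotonicity immediate, and the ratio comes down to
$(2v-3q)^2\ge0$.

\subsection{Related Work}

The closest work is~\cite{LX}. From it we keep the plan of mixing a sale of
the whole good with a sequential fixed-price sale, the use of revenue as a
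lower bound on liquid welfare, and the observation that ties make the Vickrey
auction on capped values untruthful. Our Lemma~\ref{lem:sale} condenses the
fixed-price reasoning in their Lemmas 3.4, 3.6, 3.7 and 3.10. Later auctions
for online arrivals~\cite{EFV} and for several items~\cite{LX17} also rely on
random sampling. We know of no earlier proof of the private budget theorem
that avoids it. Liquid welfare has also been studied in combinatorial
auctions~\cite{FLP} and at equilibria of non-truthful auctions~\cite{KST}.

The tool that replaces sampling comes from revenue maximization. Rounding a
statistic on a shifted grid so that all agents agree on it is the
\emph{consensus estimate} of Goldberg and Hartline~\cite{GH}. Testing
agreement by deleting pairs of agents is the \emph{cross-checking} of Ha and
Hartline~\cite{HH}. Our contribution is to apply these ideas to the optimal
liquid welfare, where two shifts are enough. Selling in equal lots is a
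familiar device in multi-unit auctions~\cite{DN}, and interleaved bid levels
appear in auctions with bounded communication~\cite{BNS}.

\section{Public Budgets}

In this section the budgets are known and the valuations are linear. We write
$v_i\ge0$ for the value per unit, and we use the following standard fact.

\begin{lemma}[Myerson~\cite{My}]\label{lem:myerson}
Suppose that $x_i(v_i,v_{-i})$ is non-decreasing in $v_i$, and let
\begin{equation}\label{eq:pay}
  p_i=v_i\,x_i(v_i,v_{-i})-\int_0^{v_i}x_i(u,v_{-i})\,du .
\end{equation}
Then the honest bid maximizes agent $i$'s value minus her payment, and
$0\le p_i\le v_ix_i$.
\end{lemma}

In Auction~\ref{auc:public} the agents put money into a pot in order of value.
Each stops when she has put in a third of her budget or the pot has reached
her value. The good is then shared in proportion to these contributions. We
write $z^+=\max\{z,0\}$.

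\begin{algorithm}[ht]
Rank the agents by decreasing $v_i$, breaking ties by index\;
Let $b_i=B_i/3$, and let $A_i$ be the sum of $b_j$ over the agents $j$ ranked
before $i$\;
Let $c_i=\min\{b_i,(v_i-A_i)^+\}$ and $q=\sum_i c_i$\;
Allocate $x_i=c_i/q$ (nothing if $q=0$) and charge according
to~\eqref{eq:pay}\;
\caption{Auction for Public Budgets}\label{auc:public}
\end{algorithm}

We have $q=0$ only when all values are zero, and that instance is trivial.
Otherwise the shares sum to one.

\begin{theorem}\label{thm:public}
For public budgets and linear valuations, Auction~\ref{auc:public} is
deterministic, truthful and budget feasible, and has approximation ratio
$\frac43$.
\end{theorem}

We first note that $q$ clears the market for the budgets $b_i$.

\begin{lemma}\label{lem:clear}
Let $q>0$. If $v_i<q$ then $c_i=0$, and if $v_i>q$ then $c_i=b_i$.
\end{lemma}
\begin{proof}
Number the agents by rank, and let $k$ be the last one with $c_k>0$. Every
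$j<k$ has $v_j\ge v_k>A_k\ge A_j+b_j$, so $c_j=b_j$. Hence
$q=A_k+c_k=\min\{A_k+b_k,v_k\}$. In particular $v_j\ge q$ for all $j\le k$,
which is the first claim. Now suppose $c_i<b_i$. If $i=k$, then $q=v_k$. If
$i>k$, then $c_{k+1}=0$ gives $v_{k+1}\le A_k+b_k$, so
$v_i\le v_{k+1}\le q$. In both cases $v_i\le q$.
\end{proof}

\subsection{Truthfulness and Budget Feasibility}

\begin{lemma}
Auction~\ref{auc:public} is truthful and budget feasible.
\end{lemma}
\begin{proof}
When $v_i$ rises, $A_i$ can only fall and every other $A_j$ can only rise. So
$c_i$ can only rise and every other $c_j$ can only fall. Thus $x_i$ is
non-decreasing in $v_i$.

Next we show $p_i\le qx_i=c_i\le B_i$. This is clear if $v_i\le q$. Otherwise
$i$ belongs to $H=\{j:v_j>q\}$, and $\sum_{j\in H}b_j\le q$ by
Lemma~\ref{lem:clear}. Let $i$ change her bid to any $u>q$. The agents of $H$
still hold the top ranks, so the contributions outside $H$ do not change. Each
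$j\in H$ still contributes $b_j$, because her bid exceeds $q\ge A_j+b_j$.
Hence $x_i(u,v_{-i})=x_i$ for all $u>q$, and~\eqref{eq:pay} gives
$p_i\le v_ix_i-(v_i-q)x_i=qx_i$.

So the honest bid is affordable. A budget can only make other bids less
attractive, and truthfulness follows from Lemma~\ref{lem:myerson}.
\end{proof}

\subsection{Approximation Ratio Analysis}

\begin{lemma}
The allocation $\mathbf{x}$ of Auction~\ref{auc:public} satisfies
$\OPT\le\frac43\LW(\mathbf{x})$.
\end{lemma}
\begin{proof}
Let $\mathbf{y}$ be any allocation. If $v_i\le q$, then
$\min\{v_iy_i,B_i\}\le qy_i$. If $v_i>q$, we bound the minimum by the average
with weights $q/v_i$ and $1-q/v_i$, which gives
$\min\{v_iy_i,B_i\}\le qy_i+B_i(1-q/v_i)$. Summing over the agents,
\[
  \OPT\le q+\sum_{i:\,v_i>q}B_i\Bigl(1-\frac q{v_i}\Bigr)
      =\sum_{i:\,v_i\ge q}x_i\Bigl(4q-\frac{3q^2}{v_i}\Bigr).
\]
The equality is Lemma~\ref{lem:clear}: the shares of the agents with
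$v_i\ge q$ sum to one, and $B_i=3qx_i$ when $v_i>q$. The last bracket is at
most $4q$. It is also at most $\frac43v_i$, since the difference is
$(2v_i-3q)^2/(3v_i)$. As $3qx_i=3c_i\le B_i$ for every $i$, we conclude that
\[
  \OPT\le\frac43\sum_i\min\{v_ix_i,\,3qx_i\}\le\frac43\LW(\mathbf{x}).
  \qedhere
\]
\end{proof}

This proves Theorem~\ref{thm:public}. By~\cite[Theorem~5.1]{DL}, no
deterministic truthful auction has a smaller ratio.

\begin{exam}[Tightness]
Take $B_1=B_2=1$, $v_1=\alpha\ge2$ and $v_2=1$. Each agent gets half of the
good, so $\LW(\mathbf{x})=\frac32$, whereas $\OPT=2-\frac1\alpha$ tends to $2$
as $\alpha\to\infty$.
\end{exam}

\section{Private Budget}

Now the budgets are private and the valuations are arbitrary non-decreasing
functions. Put $m_i=\bar v_i(1)$ and $M=\max_i m_i$. For $i,j\in[n]$, possibly
equal, let $\OPT_{ij}$ be the optimal liquid welfare of the agents other than
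$i$ and $j$. No agent contributes more than $M$ to any allocation, so
\begin{equation}\label{eq:delete}
  \OPT-2M\le\OPT_{ij}\le\OPT .
\end{equation}
The auction has the following ingredients, all computed from the reports.

\begin{itemize}
\item \emph{The ladder auction.} Agent $i$ has the ladder
$L_i=\{0\}\cup\{(2i-1)2^k:k\in\mathbb{Z}\}$. Let $r_i$ be the largest element
of $L_i$ that is at most $m_i$. Let $t_i$ be the smallest element of $L_i$
that is at least $r_j$ for all $j\ne i$. If $m_i>0$ and $m_i\ge t_i$, then
agent $i$ gets the whole good and pays $t_i$.

\item \emph{The fixed-price sale $\Sale(p)$.} Cut the good into $2n$ equal
lots and visit the agents in the order $1,\dots,n$. Agent $i$ takes a quantity
$x_i$ made of unsold lots and pays $px_i$. The quantity maximizes
$v_i(x_i)-px_i$ subject to $px_i\le B_i$, with ties going to the smaller
quantity.

\item \emph{The cross-checked sale with parity $b\in\{0,1\}$.} A price
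$p\in\{2^b4^k:k\in\mathbb{Z}\}$ is \emph{confirmed} for agent $i$ if
\[
  p\le\OPT_{ij}<4p\qquad\text{for every } j\in[n].
\]
If some $p$ is confirmed for $i$, she gets her share and her payment from a
simulation of $\Sale(p)$ with all $n$ agents. Otherwise she gets nothing and
pays nothing.
\end{itemize}

\begin{algorithm}[ht]
With probability $\frac12$, run the ladder auction\;
With probability $\frac14$, run the cross-checked sale with parity $0$\;
With probability $\frac14$, run the cross-checked sale with parity $1$\;
\caption{Auction for Private Budgets}\label{auc:private}
\end{algorithm}

We check that no more than one unit is allocated. In the ladder auction, $i$
wins exactly when $r_i$ is positive and is the largest of $r_1,\dots,r_n$.
Different ladders meet only in $0$, so there is exactly one winner if $M>0$,
and none otherwise. In a cross-checked sale, the intervals $[p,4p)$ of the
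given parity are disjoint. If $p$ is confirmed for $i$ and $p'$ for $j$
(possibly $j=i$), then $\OPT_{ij}$ lies in both $[p,4p)$ and $[p',4p')$, so
$p=p'$. All shares therefore come from the same run of $\Sale(p)$.

\begin{theorem}\label{thm:private}
For private budgets and arbitrary non-decreasing valuations,
Auction~\ref{auc:private} is universally truthful and budget feasible, and its
expected liquid welfare is at least $\frac1{16}\OPT$.
\end{theorem}

\subsection{Truthfulness and Budget Feasibility}

\begin{lemma}
Each of the three branches of Auction~\ref{auc:private} is truthful and budget
feasible.
\end{lemma}
\begin{proof}
In each branch, agent $i$ faces a menu that does not depend on her report, and
an honest report selects her best affordable option.

In the ladder auction, the options are nothing at no charge and the whole good
at price $t_i$. If $m_i>0$ and $m_i\ge t_i$, the good is affordable and worth
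its price. If $m_i<t_i$, it is unaffordable or worth less than its price. If
$m_i=0$, it is worthless to her, because $B_i>0$.

In a cross-checked sale, the numbers $\OPT_{ij}$ do not involve her report.
She thus cannot affect whether a price is confirmed for her, or which one. If
$p$ is confirmed, the lots left for her in $\Sale(p)$ depend only on $p$ and
the reports of agents $1,\dots,i-1$. From these she gets her best affordable
quantity.
\end{proof}

\subsection{Approximation Ratio Analysis}

In a fixed-price sale, either every agent does about as well as in the
optimum, or someone finds too little left and the revenue is high.

\begin{lemma}\label{lem:sale}
For every $p>0$, the allocation $\mathbf{x}$ of $\Sale(p)$ satisfies
$\LW(\mathbf{x})\ge\min\{\OPT-\frac32p,\ p-M\}$.
\end{lemma}
\begin{proof}
Take any allocation $\mathbf{z}$ and round each $z_i$ up to a whole number of
lots, calling the result $y_i$. Then $y_i\le1$ and $\sum_iy_i\le\frac32$. If
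$\bar v_i(x_i)\ge\bar v_i(y_i)-py_i$ for all $i$, then summing gives
$\LW(\mathbf{x})\ge\LW(\mathbf{z})-\frac32p$.

Otherwise some agent $i$ has
\[
  \bar v_i(x_i)+py_i<\bar v_i(y_i)\le\min\{B_i,M\}.
\]
In particular she can afford $y_i$. Also $\bar v_i(x_i)<B_i$, so
$v_i(x_i)=\bar v_i(x_i)<v_i(y_i)-py_i$, and she strictly prefers $y_i$ to what
she bought. Hence more than $1-y_i$ had been sold before her turn, and the
revenue exceeds $p-py_i>p-M$. Each agent $j$ pays at most her value and at
most her budget, that is, at most $\bar v_j(x_j)$. So $\LW(\mathbf{x})>p-M$.

Taking the supremum over $\mathbf{z}$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:ratio}
The expected liquid welfare of Auction~\ref{auc:private} is at least
$\frac1{16}\OPT$.
\end{lemma}
\begin{proof}
We may assume $\OPT>0$, and hence $M>0$. The winner $w$ of the ladder auction
has $m_w\ge r_w=\max_ir_i\ge M/2$. This branch therefore contributes at least
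$M/4$ to the expectation, which is enough if $M>\OPT/4$.

Suppose that $M\le\OPT/4$, and let $p$ be the integer power of two with
$\OPT/4<p\le\OPT/2$. By~\eqref{eq:delete}, for all $i$ and $j$,
\[
  p\le\OPT-2M\le\OPT_{ij}\le\OPT<4p .
\]
With probability $\frac14$ we run the cross-checked sale whose grid contains
$p$. Then $p$ is confirmed for every agent, and the outcome is that of
$\Sale(p)$. By Lemma~\ref{lem:sale}, its liquid welfare is at least
$\OPT/4-M$. The expectation is thus at least
\[
  \frac M4+\frac14\Bigl(\frac{\OPT}4-M\Bigr)=\frac{\OPT}{16}. \qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{thm:private}.

\subsection{Robustness of the Auction}

We have not assumed that the valuations are continuous, or that an optimal
allocation exists. The conventions $v_i(0)=0$ and $B_i>0$ are implicit
in~\cite{LX} as well. For instance, if the only two agents both value the good
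and have zero budgets, then the loser of the first Vickrey variant there can
overstate her budget and win at price zero.

The proof also covers identical indivisible units. The units themselves serve
as the lots, and the rounding in Lemma~\ref{lem:sale} is unnecessary.

Finally, the auction can be run in polynomial time with value queries alone.
For a set $Q$ of agents, let $F(Q)$ be the largest value of
$\sum_{i\in Q}\bar v_i(y_i)$, where each $y_i\le1$ is a multiple of
$\frac1{2n}$ and $\sum_{i\in Q}y_i\le\frac32$. A knapsack dynamic program
computes $F(Q)$ from $2n$ values per agent. Use $F([n]\setminus\{i,j\})$ in
place of $\OPT_{ij}$. This number is still symmetric in $i$ and $j$ and
independent of their reports, so feasibility and truthfulness are unaffected.
Inequality~\eqref{eq:delete} holds with $F([n])$ in place of $\OPT$. So does
Lemma~\ref{lem:sale}, by taking $\mathbf{y}$ in its proof to attain $F([n])$.
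The proof of Lemma~\ref{lem:ratio} now gives expected liquid welfare at least
$F([n])/16$, and $F([n])\ge\OPT$ by rounding up.

\end{document}
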